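\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\newtheorem{cons}[prop]{Construction}

\def\X{\mathcal{X}}
\def\Q{\mathcal{Q}}
\def\PP{\mathbb{P}}
\def\OO{\mathcal{O}}
\def\Sec{\mathrm{Sec}}
\def\neg{\mathrm{neg}}
\def\maxdef{\mathrm{maxdef}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\mult}{mult}

\title{Optimal Movable Bend-and-Break for del Pezzo fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal height bound in Movable Bend-and-Break for del Pezzo fibrations over $\PP^1$. If the relative anticanonical divisor is relatively nef and $\neg$ is the least height of a section, then every dominant family of sections of height at least $1-2\,\neg$ degenerates to a union of two free curves. This is sharp for every value of $\neg$ and every fiber degree $\geq 2$. We also prove Movable Bend-and-Break with no positivity assumption on the special fibers.
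\end{abstract}

\maketitle

\section{Introduction}

Geometric Manin's Conjecture asks for a description of the components of the space of sections of a Fano fibration. The usual approach, which goes back to \cite{HRS04}, is induction on the height. One degenerates a section to a union of two free curves; such a union is a smooth point of the space of stable maps, so it determines the component. The components that are too low to degenerate in this way must be classified by hand, and so it matters at which height the induction starts. Lehmann and Tanimoto \cite{LT24} gave such a height for del Pezzo fibrations with relatively ample anticanonical divisor. In this paper we find the best possible bound in terms of the least height of a section, and we remove the ampleness hypothesis.

We work over an algebraically closed field $k$ of characteristic $0$.

\begin{defi}
A \emph{del Pezzo fibration} is a morphism $\pi:\X\to\PP^1$ from a projective Gorenstein terminal threefold whose general fiber is a del Pezzo surface. The \emph{height} of a section $C$ is $-K_{\X/\PP^1}\cdot C$, and $\neg(\X)$ is the least height of a section. A component $M$ of the space of sections $\Sec(\X/\PP^1)$ is \emph{dominant} if its members sweep out $\X$. It then has a \emph{type} $(a,b)$: its general member has normal bundle $\OO(a)\oplus\OO(b)$ with $0\le a\le b$, and height $a+b$. We say that $M$ \emph{breaks} if its closure in $\overline{M}_{0,0}(\X)$ contains a stable map with exactly two components, which map birationally onto a free section and a free vertical curve.
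\end{defi}

The existence of $\neg(\X)$ and of the type follows from \cite[Lemmas 2.6 and 2.3]{LT24}.

\subsection{Main results}

\begin{theo}\label{theo:main}
Let $\pi:\X\to\PP^1$ be a del Pezzo fibration with $-K_{\X/\PP^1}$ relatively nef. A dominant component of type $(a,b)$ breaks as soon as $b>-\neg(\X)$. In particular, every dominant component of height at least
\[
1-2\,\neg(\X)
\]
breaks.
\end{theo}

A dominant component of least height cannot break, so the theorem forces $\neg(\X)\le 0$. The bounds are optimal throughout this range.

\begin{theo}\label{theo:sharp}
\begin{enumerate}
\item For all $0\le a\le b$ there is a smooth del Pezzo fibration with $-K_{\X/\PP^1}$ relatively ample and $\neg(\X)=-b$ that has a component of type $(a,b)$ which does not break.
\item For all $\ell\geq 0$ and $2\le d\le 9$ there is a del Pezzo fibration of degree $d$, with $\X$ smooth, $-K_{\X/\PP^1}$ relatively nef and $\neg(\X)=-\ell$, that has a dominant component of height $2\ell$ which does not break.
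\end{enumerate}
\end{theo}

We deduce Theorem \ref{theo:main} from a statement that ignores the special fibers. Let $B^\circ\subset\PP^1$ be the open set over which the fibers are smooth del Pezzo surfaces.

\begin{theo}\label{theo:general}
Let $\pi:\X\to\PP^1$ be any del Pezzo fibration and let $M$ be a dominant component of type $(a,b)$ that does not break. Then the closure of $M$ contains a stable map whose vertical components over $B^\circ$ have total anticanonical degree at least $a+2b$.
\end{theo}

\begin{coro}\label{coro:all}
For every del Pezzo fibration over $\PP^1$, all dominant components of sufficiently large height break.
\end{coro}

\subsection{Strategy}

We fix as many general points as possible and degenerate. If the section $C_0$ in the limit still moves in a dominant family, then $M$ breaks (Section \ref{sect:threefold}). Otherwise each fixed point lies on a vertical curve. If these curves all have degree at least $3$, Theorem \ref{theo:general} follows by counting. The difficulty comes from conics, which can occur when $C_0$ moves in a surface $E$. In Section \ref{sect:conics} we recover the missing degree by degenerating $C_0$ further inside $E$. This can fail only if $E$ is ruled by lines. In that case a second criterion, proved in Section \ref{sect:surface}, moves $C_0$ off $E$ and shows that $M$ breaks.

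\subsection{Relations with other work}

The closest result is \cite[Theorems 1.5 and 7.2]{LT24}, which assumes that $-K_{\X/\PP^1}$ is relatively ample. Its constant involves the largest dimension $\maxdef(\X)$ of a family of sections of negative height. For $\neg(\X)<0$ that constant is at least
\[
2\,\maxdef(\X)+\max\{2-2\,\neg(\X),\ -5-5\,\neg(\X)\}.
\]
The sequel \cite{LT22} treats base curves of any genus, again assuming relative ampleness. Its introduction expresses the expectation that the result holds on every integral model, and Corollary \ref{coro:all} confirms this for del Pezzo fibrations over $\PP^1$. The statement for general Fano fibrations is conjectured in \cite[Conjecture 7.1]{LT24}; see also \cite{Tan26}. Rational curves on Fano threefolds are treated in \cite{BLRT22, Oka24}, and the optimal constant in Mori's original Bend-and-Break is found in \cite{JLR25}.

From \cite{LT24} we take the plan of fixing many general points and the observation that a conic through a general point imposes a condition on $C_0$. The surfaces swept out by curves with unbalanced normal bundle come from \cite{She12}. We use quasi-maps as in \cite{Giv96}, and we rescale bubbles as in Gromov compactness. Two short computations follow \cite{Sei67} and the Wronskian proof of Davenport's inequality \cite{Dav65}.

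We do not treat bases of positive genus or fibers of higher dimension. Theorem \ref{theo:main} applies when the general fiber has degree $1$ or is $\PP^1\times\PP^1$, but we do not claim that it is sharp within these two classes.

\section{Preliminaries}

Fix a dominant component $M$ of type $(a,b)$ with general member $C$. Put $h=a+b$ and $m=\dim M=h+2$. The \emph{degree} of a vertical curve is its anticanonical degree. \emph{Lines} and \emph{conics} are integral vertical rational curves of degree $1$ and $2$. A one-parameter family is a family over $k[[t]]$, and we allow finite base changes.

\subsection{Reduction to a smooth total space}\label{sect:smooth}

Let $\widetilde\X\to\X$ be a projective birational morphism from a smooth variety which is an isomorphism over $B^\circ$. The curve $C$ is free and lies in the smooth locus, so it avoids any given closed subset of codimension $2$ \cite[II.3.7]{Kol96}. Strict transforms therefore give a dominant component $\widetilde M$ of the same type.

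Suppose that $\widetilde M$ breaks as $C_0\cup T$. Exceptional divisors have degree $0$ on $C$, hence on both free curves. A general deformation of $C_0\cup T$ that keeps the node thus avoids the exceptional locus, and $M$ breaks. Also, stable maps in the closure of $\widetilde M$ push forward to the closure of $M$ without change over $B^\circ$. It suffices to prove Theorem \ref{theo:general} on $\widetilde\X$, so \emph{we assume that $\X$ is smooth until that theorem is proved}.

\subsection{Limits}

A \emph{limit} is a stable map in the closure of $M$. Its cycle is $C_0+\sum_z\beta_z$, where $C_0$ is a section and $\beta_z$ is an effective cycle in the fiber $\X_z$. If $\beta_z\ne0$, we call $z$ a \emph{base point} and $\beta_z$ a \emph{bubble}. A bubble is connected, has rational components, and contains $C_0(z)$. We write $\delta_z$ for the degree of $\beta_z$. It is positive at base points in $B^\circ$.

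Only curves of bounded degree occur in limits. So there is a closed subset $V\subsetneq\X$, containing the fibers outside $B^\circ$, such that every rational curve that we encounter is either free or contained in $V$ \cite[II.3.10]{Kol96}. In particular $V$ contains all lines. In a fiber over $B^\circ$, the free curves of degree $\delta$ form a family of dimension $\delta-1$, and those through any given point form a family of dimension at most $\delta-2$.

\subsection{Quasi-maps}

Choose very ample divisors $H_\alpha$ that generate $\mathrm{Pic}(\X)$. For each $\alpha$, a map $\PP^1\to\X$ of class $[C]$ is given by a tuple of binary forms of degree $H_\alpha\cdot C$, up to a scalar. These tuples form a point of a product $\mathbf P$ of projective spaces. Let $\Q$ be the closure of $M$ in $\mathbf P$.

Along a one-parameter family with limit $C_0+\sum\beta_z$, the $\alpha$-th tuple tends to the tuple of $C_0$ multiplied by a form with divisor $\sum(H_\alpha\cdot\beta_z)z$. So a point of $\Q$ records exactly the section $C_0$ and the numerical classes of the $\beta_z$. It is determined up to finitely many choices by $C_0$ and the set of base points. For fixed $z\in B^\circ$, the number $\delta_z$ can only increase under specialization, as one sees by lifting to stable maps.

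Let $\Q_r\subset\Q\times\X^r$ be the closure of the space of members of $M$ with $r$ marked points. It is irreducible of dimension $m+r$. It contains $(q,x_1,\dots,x_r)$ if and only if some limit lying over $q$ passes through all the $x_i$. For an irreducible subset $Z$ of such a space, the variety \emph{swept out by the sections of $Z$} is the closure of the union of the $C_0$ over general points of $Z$. It is irreducible and contains $C_0$ for every point of $\overline Z$.

We use Bend-and-Break in the following form.

\begin{lemm}\label{lemm:bb}
A nonconstant family of sections through a fixed point $x$ has a degeneration with a base point at $\pi(x)$. On $\Q_r$, the locus where $\pi(x_1)$ is a base point is locally defined by one equation.
\end{lemm}

\begin{proof}
The value of the first tuple at $\pi(x)$ is a scalar multiple of the coordinate vector of $x$, and $\pi(x)$ is a base point exactly when the scalar vanishes. For fixed $x$ the scalar is a linear form, so it has a zero on every complete curve.
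\end{proof}

\begin{cons}\label{cons:chart}
Let $R$ be an irreducible variety dominating $\Q$, and let $Z\subsetneq R$ be closed and irreducible. Take the normalized blow-up of $Z$, and pass to a small \'etale neighborhood of a general point of a divisor dominating $Z$. We obtain a smooth variety $Y\to R$ with $\dim Y=\dim R$ and a smooth divisor $D=\{t=0\}$ that dominates $Z$, such that $Y\setminus D$ maps to $M$.

The universal section is a rational map $\varphi:Y\times\PP^1\dashrightarrow\X$. It is undefined only at the base points over $D$, and we may assume that these are disjoint graphs over $D$. They have codimension $2$, so for a line bundle $A$ on $\X$ both $\varphi^*A$ and its sections extend across them. For $y\in D$ we have
\begin{equation}\label{eq:restrict}
\varphi^*A|_{\{y\}\times\PP^1}=C_0^*A\otimes\OO\Big(\sum_z(A\cdot\beta_z)z\Big),
\end{equation}
compatibly with the obvious identification away from the base points. This is clear for $A=\OO(H_\alpha)$, and it follows in general by linearity.

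Sections lie in the smooth locus of $\pi$. Two vector fields $\theta,\theta'$ on $Y$ therefore define a regular section
\[
J(\theta,\theta')=d\varphi(\theta)\wedge d\varphi(\theta')
\]
of $\varphi^*\OO(-K_{\X/\PP^1})$ on $Y\times\PP^1$.
\end{cons}

\section{Limits whose sections sweep out the threefold}\label{sect:threefold}

Bubbles in special fibers may have degree $\le 0$. The first lemma shows that each of them still costs a parameter.

\begin{lemm}\label{lemm:dim}
Let $Z\subsetneq\Q_r$ be an irreducible closed subset whose sections sweep out $\X$. These sections form a family of dimension at most
\[
m-\sum_z\max\{\delta_z,1\},
\]
where $z$ runs over the base points of a general point of $Z$.
\end{lemm}

\begin{proof}
Apply Construction \ref{cons:chart} and let $y\in D$ be general. The dimension in question is the rank of $T_yD\to H^0(N_{C_0/\X})$. The image generates a subsheaf $N'$, which has rank $2$ because the sections sweep out $\X$. So the dimension is at most $h^0(N')=\deg N'+2$.

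Let $c_z$ be the order of common vanishing at $z$ of the sections $J(\eta,\eta')|_{\{y\}\times\PP^1}$, for $\eta,\eta'$ tangent to $D$. These are sections of a line bundle of degree $h$, and the subsheaf they generate is $\det N'$. Hence $\deg N'=h-\sum c_z$. By \eqref{eq:restrict} we have $c_z\ge\delta_z$. It remains to show that $c_z\geq1$ at each base point.

Suppose that $J(\eta,\eta')$ does not vanish at a base point $(y,z)$. By Cramer's rule there are functions $\lambda,\lambda'$, regular at $(y,z)$, such that $\theta=\partial_t-\lambda\eta-\lambda'\eta'$ satisfies $d\varphi(\theta)=0$. After multiplying $\theta$ by a unit we have $\theta(t)=1$. Write $\varphi=(f_0:\dots:f_N)$ with the $f_i$ coprime in the local ring at $(y,z)$. Then $f_i\theta(f_j)=f_j\theta(f_i)$. By coprimality the common ratio $\theta(f_i)/f_i$ is regular, so $\theta$ preserves the ideal $(f_0,\dots,f_N)$. This ideal contains a power of $t$. Applying $\theta$ repeatedly shows that it contains $1$, which is impossible at a base point.
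\end{proof}

\begin{prop}\label{prop:threefold}
Suppose that the sections of an irreducible constructible subset of $\Q_1$ sweep out $\X$, and that at its general point the marked point lies outside $C_0\cup V$. Then $M$ breaks.
\end{prop}

\begin{proof}
Mark a second general point on the vertical component through the marked point. This gives an irreducible subset of the divisor $\{\pi(x_1)=\pi(x_2)\}$ in $\Q_2$. Let $Z$ be a component of the divisor that contains it. Then $\dim Z=m+1$ and the sections of $Z$ sweep out $\X$. At a general point of $Z$, the points $x_1,x_2$ are distinct, lie outside $V$, and lie on one bubble $\beta=\beta_z$. Let $\delta$ be the degree of $\beta$ and let $N$ be the number of other base points.

Fix a general $C_0$, so that $C_0\not\subset V$. If another base point $z'$ moves while $C_0$ is fixed, then $C_0(z')\notin V$ and thus $\delta_{z'}\geq2$. By Lemma \ref{lemm:dim}, the triples $(z,x_1,x_2)$ that occur with this $C_0$ form a set of dimension at least $\delta+1+N$.

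We claim that the triples for which $\beta$ is not integral form a set of dimension at most $\delta$. The space of all triples has dimension $5$, so we may assume $\delta\le4$. The components through $x_1$ and $x_2$ are free. There are three cases.
\begin{itemize}
\item The points lie on different components. Then $\beta$ consists of two conics, one of which contains $C_0(z)$. The dimension is at most $1+1+2=\delta$.
\item Both points lie on a component $T$ of degree $\delta'\le\delta-2$. The dimension is at most $1+(\delta'-1)+2\le\delta$.
\item Both points lie on a component $T$ of degree $\delta-1$, and the other component is a line. Either $C_0(z)\in T$, which is one condition on $T$, or $C_0(z)\in V$, which leaves finitely many $z$. The dimension is again at most $\delta$.
\end{itemize}

So in general $\beta$ is an integral free curve through $C_0(z)$. Such triples have dimension at most $1+(\delta-2)+2=\delta+1$, whence $N=0$. The limit is then the union of the free curves $C_0$ and $\beta$.
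\end{proof}

\section{Limits whose sections sweep out a surface}\label{sect:surface}

In this section and the next, $E\subset\X$ is an irreducible surface swept out by sections. Its general fiber $E_z$ is then integral. We refine $\Q_r$ by also recording the divisor $\mathfrak e=f^*E$ of a general $f\in M$. Let $\Q^E_r$ be the closure of the resulting graph in $\Q_r\times|\OO_{\PP^1}(E\cdot C)|$, and put $n_z=\mult_z\mathfrak e$. Thus $n_z$ counts the intersection points with $E$ that tend to the fiber over $z$.

\begin{prop}\label{prop:surface}
Let $Z_0\subset\Q^E_1$ be irreducible and constructible. Write $x$ for the marked point and put $z=\pi(x)$. Suppose that:
\begin{enumerate}
\item $C_0\subset E$ and $n_z\ge E\cdot\beta_z$ at every point of $Z_0$;
\item $x:Z_0\to\X$ is dominant, and $C_0(z)$ takes infinitely many values on a general fiber.
\end{enumerate}
Then $M$ breaks.
\end{prop}

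\begin{proof}
We place $Z_0$ in a divisor along which the whole bubble at $z$ survives, and then show that the sections of this divisor leave $E$.

\medskip\noindent\textbf{Step 1: rescaling.}
Fix an affine coordinate $p$ on the base. Consider tuples $(f,x,\tau,f^\tau)$, where $f\in M$ is general, $x=f(z)$ with $z\in\mathbb A^1$, $\tau\ne0$, and
\[
f^\tau(w)=f(z+\tau w).
\]
Record $f^\tau$ by its point of $\mathbf P$ and by the pullback of $E$. Let $R$ be the closure of this set in $\Q_1^E\times\mathbb A^1\times\mathbf P\times|\OO(E\cdot C)|$, restricted to $z\in\mathbb A^1$. It is irreducible of dimension $m+2$.

At a point with $\tau=0$, the last two factors give a possibly constant morphism $g:\PP^1\to\X_z$, base points $w$ with classes $\gamma_w$, and a divisor $\mathfrak e'$. Put
\[
\gamma=g_*[\PP^1]+\sum_{w\ne\infty}\gamma_w,\qquad n'=\deg(\mathfrak e'|_{\mathbb A^1}).
\]
Approach the point by a one-parameter family, and take a nodal model that maps to $\X$ and dominates both the $p$-line and the $w$-line. The $w$-line becomes a component of the tree attached to $C_0$ at $z$, with $w=\infty$ pointing towards $C_0$. The class $\gamma$ is that of this component together with the subtrees beyond it. Hence $\beta_z-\gamma$ is effective, $n'\le n_z$, and $g(\infty)=C_0(z)$ whenever $\gamma=\beta_z$.

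Now approach a point of $Z_0$ by a one-parameter family, and take $\tau=t^{1/N}$ with $N$ large. The leading term of each rescaled tuple is the lowest Taylor term at $z$ of the limiting tuple, and the same holds for the equation of $f^*E$. We get a point of $R$ at which $\tau=0$, $g$ is constant, $\gamma=\beta_z$ and $n'=n_z$. This lifts a dense open subset of $Z_0$ to an irreducible subset $Z_0'\subset R$. Let $Z$ be a component of $\{\tau=0\}$ that contains $Z_0'$. It has dimension $m+1$.

Under specialization in $Z$ the numbers $H_\alpha\cdot\beta_z$ can only increase, while $H_\alpha\cdot\gamma$ and $n'$ can only decrease. Since $H_\alpha\cdot\gamma\le H_\alpha\cdot\beta_z$ everywhere, the class $\beta_z$ is constant on a neighborhood in $Z$ of a general point of $Z_0'$. On that neighborhood
\begin{equation}\label{eq:persist}
\gamma=\beta_z,\qquad g(\infty)=C_0(z),\qquad n'\geq E\cdot\beta_z,
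\end{equation}
and $C_0(z)$ defines a morphism to $\X$. So (2) holds for $Z$, and $x\ne C_0(z)$ at a general point. If the sections of $Z$ sweep out $\X$, we conclude by Proposition \ref{prop:threefold}. Otherwise they sweep out $E$. We assume this and derive a contradiction.

\medskip\noindent\textbf{Step 2: $g$ maps to $E$.}
Apply Construction \ref{cons:chart} to $Z\subset R$. Let $\varphi_0$ and $\varphi_1$ be the rational maps $Y\times\PP^1\dashrightarrow\X$ defined by $f$ and $f^\tau$. Formula \eqref{eq:restrict} also holds for $\varphi_1$, with $g$ and $\gamma_w$ in place of $C_0$ and $\beta_z$. If $g(\PP^1)\not\subset E$ at a general $y\in D$, it gives $\mathfrak e'=g^*E+\sum(E\cdot\gamma_w)w$. Then
\[
n'=E\cdot\gamma-\mult_\infty g^*E<E\cdot\beta_z,
\]
because $g(\infty)\in E$. This contradicts \eqref{eq:persist}.

So both $g_0=C_0$ and $g_1=g$ map to $E$. Put $\nu_0=z$ and $\nu_1=\infty$. By (2), $g_0(\nu_0)=g_1(\nu_1)$ is a general point of $E$. The equation of $E$ pulls back under $\varphi_i$ to $t^{\mu_i}s_i$, where $\mu_i>0$ and $s_i$ is not divisible by $t$. At $y$ we regard $s_i$ as a rational section of $g_i^*\OO(E)$. The divisors of $s_0$ and $s_1$ are $\mathfrak e-\sum(E\cdot\beta_{z'})z'$ and $\mathfrak e'-\sum(E\cdot\gamma_w)w$. The orders $\sigma_i$ of $s_i$ at $\nu_i$ therefore satisfy
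\begin{equation}\label{eq:sigma}
\sigma_0+\sigma_1=(n_z-E\cdot\beta_z)+(E\cdot\gamma-n')\geq0.
\end{equation}

\medskip\noindent\textbf{Step 3: two Jacobians.}
We have $\dim Y=h+4$, and $D$ dominates $\X$ through $x$. After an \'etale base change we may assume that $\tau$ is a power of $t$. Choose coordinates on $Y$ consisting of $t$, three coordinates of $x$ (one of which is $z$), and $h$ others. Let $\mathbf T$ be the span of the last $h$ coordinate vector fields. At $y$ it is the tangent space to the fiber of $x:D\to\X$.

Let $J_0=J$. Let $J_1(\theta,\theta')$ be the contraction of
\[
d\varphi_1(\theta)\wedge d\varphi_1(\theta')\wedge d\varphi_1(\partial_z)
\]
with $dp$. This is a regular section of $\varphi_1^*\OO(-K_{\X/\PP^1})$ on $Y\times\mathbb A^1$.

Near a point where $E$ is smooth over $\PP^1$, take coordinates $(e,u,p)$ on $\X$ with $E=\{e=0\}$. The function $\varphi_1^*p=z+\tau w$ has derivative $0$ along $\mathbf T$, derivative $1$ along $\partial_z$, and derivative divisible by $t$ along $t\partial_t$. The derivative of $\varphi_i^*u$ along $t\partial_t$ is also divisible by $t$. Expanding the determinants, we find for $i=0,1$ and $\eta,\eta'\in\mathbf T$ that
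\begin{align}
J_i(t\partial_t,\eta)&=t^{\mu_i}\big(\mu_is_i\,\eta(u)+O(t)\big)\,\partial_e\wedge\partial_u,\label{eq:J1}\\
J_i(\eta',\eta)&=t^{\mu_i}\big(\eta'(s_i)\eta(u)-\eta(s_i)\eta'(u)+O(t)\big)\,\partial_e\wedge\partial_u.\label{eq:J2}
\end{align}

Let $\psi_i(\eta)$ be the restriction of $\mu_i^{-1}t^{-\mu_i}J_i(t\partial_t,\eta)$ to $\{y\}\times\PP^1$. By \eqref{eq:J1}, $\ker\psi_i$ consists of the vectors that do not move $g_i$. Away from $\nu_i$, the section $\psi_i(\eta)$ is regular in the bundle \eqref{eq:restrict}. At $\nu_i$ it has order at least $\sigma_i$ as a rational section of $g_i^*\OO(-K_{\X/\PP^1})$. So $\psi_i$ maps $\mathbf T$ to the sections of a line bundle of degree $\kappa_i$, where
\[
\kappa_0=h-\delta_z-\sigma_0,\qquad\kappa_1=\delta_z-\sigma_1.
\]
By \eqref{eq:sigma} we have $\kappa_0+\kappa_1\le h$.

\medskip\noindent\textbf{Step 4: counting parameters.}
Call a point of the $i$-th copy of $\PP^1$, other than $\nu_i$, \emph{special} if it is a base point or lies in $\mathfrak e$ (for $i=0$) or $\mathfrak e'$ (for $i=1$). We may assume that the special points are disjoint graphs over $D$. Let $k_i$ be the number of them that are moved by some vector in $\ker\psi_i$. The map $D\to Z$ is generically finite. A point of $Z$ is determined up to finitely many choices by $x$, $g_0$, $g_1$ and the special points. Hence
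\begin{equation}\label{eq:count}
h=\dim\mathbf T\le\rk(\psi_0,\psi_1)+k_0+k_1.
\end{equation}

We claim that every $\psi_i(\eta)$ vanishes at these $k_i$ points. Let $w$ be one of them, moved by $\eta'\in\ker\psi_i$. Suppose first that $s_i$ has a zero or a pole at $w$. Then $\eta'(s_i)/s_i$ has a pole at $w$. By \eqref{eq:J2} its product with $\psi_i(\eta)$ is regular there, so $\psi_i(\eta)$ vanishes. Suppose next that $s_i$ has order $0$ at $w$. Then $w$ is a base point. Since $w$ moves while $g_i$ is fixed, $g_i(w)$ is a general point of the image of $g_i$. So it lies over $B^\circ$, at a point where $E$ is smooth over $\PP^1$. The bubble at $w$ has positive degree, and the claim follows from \eqref{eq:restrict} and \eqref{eq:J1}.

Next, $\varphi_1(\cdot\,,0)=x$ on $Y\setminus D$, and both $t\partial_t$ and $\eta$ annihilate $x$. Thus $J_1(t\partial_t,\eta)$ is divisible by $w^2$, and $\psi_1(\eta)$ has a double zero at $w=0$. This is not one of the $k_1$ moving points.

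Finally, consider the derivative of $g_0(\nu_0)=g_1(\nu_1)$ along $\mathbf T$. It is a nonzero linear form by (2), and it factors through both $\psi_0$ and $\psi_1$. So both maps are nonzero, and
\[
\rk(\psi_0,\psi_1)\le\rk\psi_0+\rk\psi_1-1\le(\kappa_0+1-k_0)+(\kappa_1-1-k_1)-1.
\]
With \eqref{eq:count} this gives $h\le\kappa_0+\kappa_1-1\le h-1$, a contradiction.
\end{proof}

\section{Conics through general points}\label{sect:conics}

By adjunction and the Hodge index theorem, a line $L$ on a del Pezzo surface is either a $(-1)$-curve or an anticanonical curve with $L^2=1$ and a single node or cusp. The second kind, which occurs only in degree $1$, requires a local computation.

\begin{lemm}\label{lemm:singular}
Suppose that the fibers of $E$ near $z$ are all nodal lines or all cuspidal lines. Let $P$ be the reduced preimage of the singular curve of $E$ in the normalization of $E$. Take a point of $\Q^E_0$ such that $z$ is not a base point and $C_0$ lies in $E$ but not in its singular curve. If the lift of $C_0$ meets $P$ over $z$ with multiplicity $r>0$, then $n_z\geq r$ in the nodal case and $n_z\geq r+1$ in the cuspidal case.
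\end{lemm}

\begin{proof}
Approach the point by a one-parameter family, and let $p$ be a local parameter at $z$. A local equation $e$ of $E$ pulls back to $t^\mu s\in k[[t,p]]$ with $t\nmid s$, and $n_z$ is the order of $s|_{t=0}$. We can choose formal coordinates in which $e=uv$ or $e=v^2-u^3$.

In the nodal case, $C_0$ lies in one branch, say $v=0$. Then $u$ divides $s$, and $u|_{t=0}$ has order $r$.

In the cuspidal case, $(u,v)|_{t=0}=(\theta^2,\theta^3)$ with $\theta$ of order $r$. Writing a prime for $d/dp$, we have
\[
ue'-3u'e=v(2uv'-3u'v).
\]
So at $t=0$ the series $\theta^2s'-6\theta\theta's$ is divisible by $\theta^3$. If $n_z\le r$, this series has order $2r+n_z-1<3r$, a contradiction.
\end{proof}

Let $S\subset B^\circ$ be finite and let $I\subset S$. For $z\in I$ put $(W_z,\epsilon_z)=(\X_z,3)$. We allow one \emph{exceptional} element of $I$, for which we put $(W_z,\epsilon_z)=(E_z,1)$ instead. Define the weight of a limit by
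\[
\omega_I=\sum_{z\in S\setminus I}\delta_z+\sum_{z\in I}\max\{\delta_z,\epsilon_z\}.
\]
If $C_0\subset E$ and the limit contains a general point of $W_z$, then $\delta_z\geq\epsilon_z-1$. The weight can therefore exceed the true degree over $S$ by as much as $|I|$. We now show that all of this excess but $1$ can be realized.

\begin{prop}\label{prop:trade}
Suppose that $M$ does not break. There is a dense open subset $B_E\subset B^\circ$ with the following property. Let $I\subset S\cap B_E$ and $\Delta\in\mathbb Z$. Suppose that for general $(x_z)\in\prod_{z\in I}W_z$ there is a limit through the $x_z$ with $C_0\subset E$ and $\omega_I\geq\Delta$. Then there is a limit with $\sum_{z\in S}\delta_z\geq\Delta-1$.
\end{prop}

\begin{proof}
Choose a dense open subset $U\subset\X\setminus(V\cup E)$ such that the following hold for $x\in U$ and $z=\pi(x)$.
\begin{enumerate}
\item[(a)] The pullback of $E$ to the normalization of any conic through $x$ is reduced.
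\item[(b)] On the set of points of $\Q^E_1$ over $x$ with $C_0\subset E$ and $n_z\geq E\cdot\beta_z$, the point $C_0(z)$ takes finitely many values.
\item[(c)] The curve $E_z$ is integral. If it has degree $1$, it has the same singularity type as the general fiber of $E$.
\end{enumerate}
Condition (a) can be achieved by generic smoothness, since the universal family of free conics is \'etale over $\X$. Condition (b) can be achieved by Proposition \ref{prop:surface}. Put $B_E=\pi(U)$.

\medskip\noindent\textbf{Step 1: two minimal choices.}
Replace $I$ by a minimal subset for which the hypothesis holds, keeping $S$ and $\Delta$. If $|I|\le1$ we are done. Otherwise choose $z_1\in I$ that is not exceptional, fix a general $x_1\in\X_{z_1}$, and put $L=E_{z_1}$.

In the part of $\Q^E_{|I|}$ with marked points $x_1$ and $x_z\in W_z$, choose an irreducible subvariety that dominates $\prod_{z\in I\setminus\{z_1\}}W_z$ and whose general point has $C_0\subset E$ and $\omega_I\geq\Delta$. By the minimality of $I$, its general point has $\delta_{z_1}=2$. The bubble over $z_1$ is then a conic $F$ through $x_1$. There are finitely many such conics, so at general points $C_0(z_1)$ is a fixed point of $L$. By (a) it is a smooth point of $L$. Moreover
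\begin{equation}\label{eq:conic}
n_{z_1}\geq E\cdot F-1,
\end{equation}
since the points of the normalization of $F$ over $E$, apart from the point of attachment, persist on nearby sections.

Send each general point of this subvariety to the quasi-map of its own section $C_0$, and let $Z$ be the closure of the graph. A point of $Z$ thus also records a degeneration of these sections inside $E$. The bubble of that degeneration over $z_1$ has class $\rho L$ for some $\rho\geq0$. The class $\beta_{z_1}$ is the sum of $F+\rho L$ and of any other bubbles of the general member whose base points have moved to $z_1$. So
\[
\delta_{z_1}\geq2+\rho.
\]
Call the point \emph{clean} if equality holds. At a clean point no other base point has moved to $z_1$, and $L$ is a line if $\rho>0$.

Consider pairs $(Z',I')$ with the following properties: $I'\subset I\setminus\{z_1\}$; the subset $Z'\subset Z$ is closed and irreducible and dominates $\prod_{z\in I'}W_z$; and a general point of $Z'$ is clean with $\omega_{I'}\geq\Delta-1$. One such pair is $(Z,I\setminus\{z_1\})$. Choose a pair with $I'$ minimal. It suffices to show that $I'$ is empty.

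\medskip\noindent\textbf{Step 2: $C_0(z_1)$ is constant on a dense open subset of $Z'$.}
Suppose not. At a general point of $Z'$ we then have $\rho\geq1$, the curve $L$ is a line, and $C_0(z_1)$ is a smooth point of $L$. We will contradict (b) by showing that
\[
n_{z_1}\geq E\cdot\beta_{z_1}=E\cdot F+\rho L^2.
\]
If $L^2=-1$, this follows from \eqref{eq:conic} by semicontinuity.

Suppose that $L^2=1$. Specialize from a general point of $Z$ to the given point, and lift the sections to the normalization of $E$. Count their intersections with the curve $P$ of Lemma \ref{lemm:singular}, with multiplicity. The number that tend to the fiber over $z_1$ is $2\rho$ in the nodal case and $\rho$ in the cuspidal case. Before specializing, these intersections do not lie over $z_1$, and by cleanness they do not lie over base points. By Lemma \ref{lemm:singular} they carry a part of $\mathfrak e$ of degree at least $\rho+1$ in both cases. Adding this to \eqref{eq:conic} gives $n_{z_1}\geq E\cdot F+\rho$.

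\medskip\noindent\textbf{Step 3: $I'$ is empty.}
Suppose that $z_2\in I'$, and put $I''=I'\setminus\{z_2\}$. By the minimality of $I'$, we have $\delta_{z_2}=\epsilon_{z_2}-1$ at a general point of $Z'$. So $x_{z_2}$ either lies on one of the finitely many free conics through $C_0(z_2)$ or, in the exceptional case, equals $C_0(z_2)$.

Fix general points $x_z$ for $z\in I''$. Since $x_{z_2}$ still ranges over a dense subset of $W_{z_2}$, the section $C_0$ must move. By Step 2 and Lemma \ref{lemm:bb}, it degenerates so as to acquire a new base point at $z_1$. Hence there is an irreducible closed subset $Z''\subset Z'$, dominating $\prod_{z\in I''}W_z$, on which $\rho$ is larger.

Passing from $I'$ to $I''$ lowers the weight by $1$. Passing from $Z'$ to $Z''$ lowers no $\delta_z$ with $z\in S$. It raises $\delta_{z_1}$ by at least $1$, and by at least $2$ if the general point of $Z''$ is not clean. If that point is clean, we contradict the minimality of $I'$. If it is not, then $\omega_{I''}\geq\Delta$ on $Z''$, and we contradict the minimality of $I$.
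\end{proof}

\section{Movable Bend-and-Break}

\begin{proof}[Proof of Theorem \ref{theo:general}]
We may assume that $h>0$. Put $j=a+1$ if $b>a$, and $j=a$ if $b=a$. Since $H^1(N_{C/\X}(-j))=0$, the map $\Q_j\to\X^j$ is dominant. Its general fiber has dimension $m-2j>0$, and members of $M$ are dense in it. Write $z_i=\pi(x_i)$. By Lemma \ref{lemm:bb}, the locus where $z_1$ is a base point has a component $Z$ that dominates $\X^j$, with general fiber of dimension
\[
r=m-2j-1=\begin{cases}b-a-1&\text{if }b>a,\\ 1&\text{if }b=a.\end{cases}
\]

The bubble over $z_1$ contains $x_1$, so it has a component not contained in $V$. By Proposition \ref{prop:threefold}, applied to a general point of that component, the sections of $Z$ do not sweep out $\X$. They sweep out a variety $E$ which is a surface or a single section. Let $\Phi$ be a component of a general fiber of $Z\to\X^j$.

\medskip\noindent\textbf{Case 1: $b>a$.}
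Take a component of the fiber of $\Q_j\to\X^j$ that contains $\Phi$. Its tangent space at a general point is $H^0(N_{C/\X}(-j))$, which generates a subsheaf of rank $1$. So its sections sweep out a surface $\Sigma$, and each point of $\Phi$ comes from a limit contained in $\Sigma$. Since $x_1\in\Sigma$, the intersection $\Sigma\cap(E\cup V)$ has dimension at most $1$.

It follows that $C_0$ is constant on $\Phi$. Hence $r$ base points move independently on $\Phi$. Their bubbles are supported in general fibers of $\Sigma$, which have no component in $V$. So each of these bubbles has degree at least $2$.

Fix general positions for these $r$ base points and for $z_1,\dots,z_j$. Let $S$ be the set of all these positions and put $I=\{z_1,\dots,z_j\}$. Through general points $x_i\in\X_{z_i}$ there is a limit with $C_0\subset E$ and
\[
\omega_I\geq3(a+1)+2(b-a-1)=a+2b+1.
\]

\noindent\textbf{Case 2: $b=a$ and $C_0$ is constant on $\Phi$.}
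Some base point moves on the curve $\Phi$, and its bubble has degree at least $1$. With $S$ and $I$ chosen as in Case 1, we get $\omega_I\geq3a+1=a+2b+1$.

\medskip\noindent\textbf{Case 3: $b=a$ and $C_0$ is not constant on $\Phi$.}
Now $E$ is a surface and the sections of $\Phi$ sweep it out. Fix general $z_0,\dots,z_j$, put $I=S=\{z_0,\dots,z_j\}$, and let $z_0$ be exceptional. Through general points of $E_{z_0},\X_{z_1},\dots,\X_{z_j}$ there is a limit with $C_0\subset E$, and again $\omega_I\geq3a+1=a+2b+1$.

\medskip
If $E$ is a surface, Proposition \ref{prop:trade} gives a limit with $\sum_{z\in S}\delta_z\geq a+2b$ in each case. If $E$ is a single section, then no conic through the general point $x_i$ meets it. So $\delta_{z_i}\geq3$ for all $i$, and $\sum_{z\in S}\delta_z=\omega_I>a+2b$.
\end{proof}

From now on $\X$ may again be singular.

\begin{proof}[Proof of Theorem \ref{theo:main}]
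Suppose that $M$ does not break, and take the limit given by Theorem \ref{theo:general}. Its bubbles outside $B^\circ$ have nonnegative degree, so
\[
\neg(\X)\le-K_{\X/\PP^1}\cdot C_0\le(a+b)-(a+2b)=-b.
\]
In particular $a+b\le2b\le-2\,\neg(\X)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:all}]
Embed $\pi^{-1}(B^\circ)$ in a projective bundle over $\PP^1$ by a multiple of the anticanonical divisor, and take its closure. Choose $\widetilde\X\to\X$ as in Section \ref{sect:smooth} so that $\widetilde\X$ dominates this closure. Then $\widetilde\X$ carries a relatively nef $\mathbb Q$-divisor $A$ that differs from $-K_{\widetilde\X/\PP^1}$ by a vertical divisor. A section meets each fiber once, so its $A$-degree and its height differ by at most a constant $c$.

Suppose that $M$ does not break. Then neither does $\widetilde M$, and Theorem \ref{theo:general} gives a section $C_0$ of $\widetilde\X$ with $A\cdot C_0\le A\cdot C-(a+2b)$. Hence $\neg(\widetilde\X)\le2c-b$, and the height of $M$ is at most $4c-2\,\neg(\widetilde\X)$.
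\end{proof}

\section{Examples}

The two examples below prove Theorem \ref{theo:sharp}. For $0\le a\le b$, let $P_{a,b}\to\PP^1$ be the $\PP^2$-bundle obtained by completing the total space of $\OO(a)\oplus\OO(b)$ with a divisor $\Lambda$ at infinity. Let $\X$ be a del Pezzo fibration obtained by blowing up a smooth, possibly empty or disconnected, curve in $P_{a,b}$.

General sections of the vector bundle avoid the center, and they define a dominant component of type $(a,b)$ on $\X$. This component does not break. Indeed, the pullback of $\Lambda$ has degree $0$ on its members, nonnegative degree on free sections, and positive degree on free vertical curves.

\begin{exam}
Blow up the three coordinate sections of $P_{a,b}$. All fibers of $\X$ are smooth del Pezzo surfaces of degree $6$, and $\mathbb G_m^2$ acts fiberwise. Any section degenerates under this action to a fixed section plus an effective vertical cycle, so $\neg(\X)$ is the height of a fixed section. The three centers have normal bundles
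\[
\OO(a)\oplus\OO(b),\qquad\OO(-a)\oplus\OO(b-a),\qquad\OO(-b)\oplus\OO(a-b).
\]
The two fixed sections over a center with normal bundle $\OO(i)\oplus\OO(i')$ have heights $i$ and $i'$. Thus $\neg(\X)=-b$, which proves part (1).
\end{exam}

\begin{exam}
Let $a=b=\ell$ and let $G$ be the class of a fiber. On $P_{\ell,\ell}$ the class $\xi=\Lambda+\ell G$ is basepoint free, and the relative anticanonical class is $3\xi-\ell G$. We choose a curve $\Gamma$ of degree $9-d$ over $\PP^1$ as follows. For $d=9$ it is empty. For $d=8,7,5$ it is a general complete intersection of type $(\xi,\xi)$, $(\xi,2\xi)$, $(2\xi,2\xi)$ respectively. For $d=6,4,3,2$ it is defined by the maximal minors of a general matrix whose entries are sections of the following multiples of $\xi$, respectively:
\[
\begin{pmatrix}1&1&1\\1&1&1\end{pmatrix},\quad
\begin{pmatrix}1&1&2\\1&1&2\end{pmatrix},\quad
\begin{pmatrix}1&1&1&1\\1&1&1&1\\1&1&1&1\end{pmatrix},\quad
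\begin{pmatrix}1&1&1\\2&2&2\end{pmatrix}.
\]
These are the Hilbert--Burch presentations of $9-d$ general points in the plane. By Bertini's theorem for degeneracy loci, $\Gamma$ is smooth and meets $\Lambda$ in finitely many points. The blow-up $\X$ along $\Gamma$ is thus a del Pezzo fibration of degree $d$ with smooth total space.

In each case $\mathcal I_\Gamma(3\xi)$ is globally generated, so $-K_{\X/\PP^1}+\ell G$ is basepoint free. Hence $-K_{\X/\PP^1}$ is relatively nef and $\neg(\X)\geq-\ell$. A general constant section of $\Lambda\cong\PP^1\times\PP^1$ avoids $\Gamma$ and has $\xi$-degree $0$, so $\neg(\X)=-\ell$. The component above has height $2\ell$, which proves part (2).
\end{exam}

\end{document}
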